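\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}

\newcommand{\Cong}{\operatorname{Cong}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nab}{\widetilde\nabla}
\newcommand{\restr}{{\restriction}}
\newcommand{\gJ}{\mathscr J}
\newcommand{\gH}{\mathscr H}
\newcommand{\gL}{\mathscr L}
\newcommand{\gR}{\mathscr R}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\sub}{\subseteq}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=12mm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
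\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{Congruence lattices of well-founded regular categories and their ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the congruences on every regular category or partial semigroup whose $\gJ$-classes satisfy the descending chain condition, and on each of its ideals. The congruence lattice is assembled from local lattices, one for each $\gJ$-class, according to two explicit rules. This extends the stacking theorems of East and Ru\v{s}kuc, which require stability, a chain of ideals of height at most $\omega$, and generation, separation and lifting properties. None of these assumptions is needed, and neither of our two can be omitted. As applications, we determine the congruences on all ideals of categories of finite-dimensional independence algebras, which answers a problem of Ara\'ujo, Bentz and Gomes, and on the ideals of transformation and linear categories with objects of arbitrary cardinality.

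\medskip\noindent
\emph{Keywords}: Categories; regular semigroups; congruences; lattices; ideals; independence algebras; transformation categories; linear categories.

\medskip\noindent
MSC: 20M10 (primary), 20M17, 20M20, 20M50, 08A30, 08A35.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quotients of a semigroup or small category $S$ correspond to its congruences, which form a complete lattice $\Cong(S)$. The study of these lattices for concrete monoids began with Mal'cev's work on transformations \cite{Ma52} and matrices \cite{Ma53}. Klimov later treated ideals of transformation monoids \cite{Kl}, and diagram monoids were dealt with in \cite{EMRT,ERinf}.

East and Ru\v{s}kuc \cite{ER} explained many such classifications by a single mechanism. They consider a stable, regular partial semigroup $U$ whose ideals form a chain $I_0\subset I_1\subset\cdots$ of height at most $\omega$. They assume that, for some $k$, every congruence on $I_k$ lifts to $U$, that $I_k$ has a generation property, and that all larger ideals have a separation property. Their Theorems 4.2 and 10.8 then construct $\Cong(I_r)$, for $r\geq k$, by stacking lattices of normal subgroups on top of $\Cong(I_k)$. The lattice $\Cong(I_k)$ has to be found separately.

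These hypotheses exclude natural examples. Transformations of infinite rank violate both stability and the bound on the height. Separation fails for wreath products $G\wr\mathcal T_n$ and for monoids of affine maps. It also fails for the regular parts of variants of $\mathcal T_n$, whose congruences were found by a special method in \cite{DER}. In another direction, Brookes, East, Miller, Mitchell and Ru\v{s}kuc \cite{BEMMR} express the \emph{height} of a congruence lattice in terms of principal factors.

Here we obtain the lattice itself, assuming only regularity and the descending chain condition on $\gJ$-classes. To each $\gJ$-class we attach a lattice of \emph{local congruences}. A congruence is then the same thing as a choice of $\gJ$-classes, with a local congruence on each, subject to two rules. The first rule compares the chosen classes with one another, and the second says when a class may be left out. No cut-off $k$ is involved, so small ideals are covered along with large ones.

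Several of the ingredients are classical. Recognising an element by its actions on $\gJ$-classes, and passing to a minimal $\gJ$-class over a given class of a quotient, are ideas from the Krohn--Rhodes--Tilson semilocal theory of finite semigroups; see \cite[Section 4.6]{RS}. Petrich described congruences on ideal extensions \cite{Pe}, and Auinger analysed those on strict regular semigroups through their principal factors \cite{Au}. Local congruences on a stable class are a form of the linked triples of \cite[Section 3.5]{Ho}. The kernel--trace description of congruences on a regular semigroup \cite{PP} is of a different kind, since it does not decompose along the $\gJ$-order.

The paper is arranged as follows. Section \ref{sect:pre} introduces local congruences. Section \ref{sect:stack} proves the main result, Theorem \ref{thm:main}, and shows that it fails if either hypothesis is removed. Section \ref{sect:stable} describes the local lattices of stable classes. It also gives necessary and sufficient conditions, at any ordinal height, for congruences to have the shape found in \cite{ER}; see Theorem \ref{thm:chain}.

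Section \ref{sect:E} concerns finite-dimensional independence algebras. Ara\'ujo, Bentz and Gomes asked for the congruences on their endomorphism monoids \cite[Problem 8.10]{ABG}. Theorem \ref{thm:E} gives the answer, for the corresponding categories and all their ideals, without using the classification of independence algebras. The related inverse monoids $G\wr\mathcal I_n$ were treated by Brookes \cite{Br}. Finally, Theorem \ref{thm:Q} in Section \ref{sect:Q} removes the finiteness assumptions from the transformation and linear categories of \cite{ER}. Other independence algebras of infinite dimension are not treated.

We work in ZFC, and maps are composed from left to right. We write $\Delta_X$ for equality on $X$, and $\sigma\restr_X$ for the restriction of a relation $\sigma$ to $X$. Numbered references to \cite{ABG,ER} are to the arXiv versions.

\section{Categories and partial semigroups}\label{sect:pre}

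We fix terminology in Section \ref{sub:pre}, and relate congruences to individual $\gJ$-classes in Section \ref{sub:local}.

\subsection{Preliminaries}\label{sub:pre}

In a \emph{partial semigroup} $S$, each element has a domain and a range, drawn from a set of objects. The product $xy$ is defined exactly when the range of $x$ is the domain of $y$. It then has the domain of $x$ and the range of $y$, and multiplication is associative. Small categories and semigroups are examples. Any assertion about products refers only to those that are defined.

We write $x\sim y$ if $x$ and $y$ have the same domain and the same range, and $\nab_X$ for the restriction of $\sim$ to $X\sub S$. A \emph{congruence} is an equivalence contained in $\sim$ and compatible with multiplication on both sides. The largest, $\nab_S$, is called \emph{universal}.

Ideals and Green's relations are defined as for semigroups, using the category $S^1$ obtained by adjoining any missing identities. Thus $J_x\leq J_y$ means $x\in S^1yS^1$. We say $x$ is \emph{below} a $\gJ$-class $D$ if $J_x<D$, and we call $S$ \emph{well-founded} if it has no infinite strictly descending chain of $\gJ$-classes.

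We say $S$ is \emph{regular} if every $x$ satisfies $x=xx'x$ for some $x'$. The idempotents $xx'$ and $x'x$ then lie in $J_x$, and are left and right identities for $x$. An ideal $I$ of a regular $S$ is regular, and its $\gJ$-order is inherited from $S$, because $x=ayb$ with $x\in I$ gives $x=(xx'a)y(bx'x)$.

\subsection{Local congruences}\label{sub:local}

In this subsection $S$ is a regular partial semigroup, and $D$ is a $\gJ$-class of $S$.

\begin{defn}
Let $\tau\sub\nab_D$ be an equivalence on $D$. For $u,v\in S$, write $u\equiv_\tau v$ if either $(u,v)\in\tau$ or neither of $u,v$ lies in $D$. We call $\tau$ a \emph{local congruence} if
\[
ax\equiv_\tau ay\quad\text{and}\quad xa\equiv_\tau ya\qquad\text{for all $(x,y)\in\tau$ and $a\in S$.}
\]
The \emph{hull} of $\tau$ is the relation
\[
\tau^*=\{(x,y)\in\nab_S: dx\equiv_\tau dy\text{ and }xd\equiv_\tau yd\text{ for all }d\in D\}.
\]
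\end{defn}

The set $\Loc_S(D)$ of local congruences on $D$ contains $\Delta_D$ and is closed under joins of equivalences, so it is a complete lattice. Hulls preserve inclusion. We also note that
\begin{equation}\label{eq:far}
(x,y)\in\tau^*\qquad\text{whenever $x\sim y$, $J_x\not\geq D$ and $J_y\not\geq D$.}
\end{equation}
We call $D$ \emph{essential} for a congruence $\sigma$ if no element of $D$ is $\sigma$-related to an element below $D$.

\begin{lemma}\label{lem:ess}
If $D$ is essential for $\sigma$, then $\{x:J_x\geq D\}$ is a union of $\sigma$-classes. Otherwise, every element of $D$ is $\sigma$-related to an element below $D$.
\end{lemma}

\begin{proof}
Suppose some $d\in D$ is related to no element below $D$. Let $(x,y)\in\sigma$ with $J_x\geq D$. Write $d=axb$, and let $e\in D$ be a left identity for $d$. Then $d\mathrel\sigma eayb$. The latter element lies in or below $D$, hence in $D$, so $J_y\geq D$. Thus $\{x:J_x\geq D\}$ is a union of $\sigma$-classes, and in particular $D$ is essential. Both claims follow.
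\end{proof}

\begin{lemma}\label{lem:hull}
Let $\tau\in\Loc_S(D)$ and $\sigma\in\Cong(S)$.
\begin{enumerate}
\item The hull $\tau^*$ is a congruence, $D$ is essential for it, and $\tau^*\restr_D=\tau$.
\item If $D$ is essential for $\sigma$, then $\sigma\restr_D\in\Loc_S(D)$ and $\sigma\sub(\sigma\restr_D)^*$.
\item We have $\sigma\sub\tau^*$ if and only if $D$ is essential for $\sigma$ and $\sigma\restr_D\sub\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\tau^*$ is an equivalence. Let $(x,y)\in\tau^*$, $a\in S$ and $d\in D$. If $da\in D$, then $dax\equiv_\tau day$ by definition; otherwise both products are below $D$. If $(xd,yd)\in\tau$, then $axd\equiv_\tau ayd$ as $\tau$ is local; otherwise $xd$ and $yd$ are below $D$, and so are $axd$ and $ayd$. Hence $(ax,ay)\in\tau^*$. Right compatibility is dual.

Since $\tau$ is local, $\tau\sub\tau^*$. Now let $(x,y)\in\tau^*$ with $x\in D$, and let $e\in D$ be a left identity for $x$. Then $(x,ey)\in\tau$, so $y$ is not below $D$, and $D$ is essential. Suppose also that $y\in D$, with right identity $f\in D$. Then $(xf,y)\in\tau$, and multiplying by $e$ gives $(xf,ey)\in\tau$. So $x\mathrel\tau ey\mathrel\tau xf\mathrel\tau y$.

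(ii) If $(u,v)\in\sigma$ and $J_u,J_v\leq D$, then both or neither of $u,v$ lie in $D$. Apply this to the products in the definitions of a local congruence and its hull.

(iii) The forward implication follows from (i), and the converse from (ii).
\end{proof}

\section{Stacks of local congruences}\label{sect:stack}

We now determine which families of local congruences come from a congruence.

\begin{defn}\label{defn:stack}
A \emph{stack} on a regular partial semigroup $S$ is a family $(\tau_D)_{D\in E}$, where $E$ is a set of $\gJ$-classes and $\tau_D\in\Loc_S(D)$, such that:
\begin{enumerate}[label=\textup{(St\arabic*)}]
\item $\tau_D\sub\tau_C^*$ whenever $C,D\in E$ and $C<D$;
\item for each $\gJ$-class $D\notin E$, there exist $x\in D$ and $y$ below $D$ such that $x\sim y$, and $(x,y)\in\tau_C^*$ for all $C\in E$ with $C<D$.
\end{enumerate}
\end{defn}

Both rules involve only products with elements of a lower class $C$. For $\sigma\in\Cong(S)$, let $E(\sigma)$ be the set of $\gJ$-classes that are essential for $\sigma$.

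\begin{thm}\label{thm:main}
Let $S$ be a well-founded regular partial semigroup.
\begin{enumerate}
\item The maps
\[
\sigma\mapsto(\sigma\restr_D)_{D\in E(\sigma)}\qquad\text{and}\qquad(\tau_D)_{D\in E}\mapsto\bigcap_{D\in E}\tau_D^*
\]
are mutually inverse bijections between $\Cong(S)$ and the set of stacks on $S$.
\item We have $\sigma\sub\sigma'$ if and only if $E(\sigma')\sub E(\sigma)$ and $\sigma\restr_D\sub\sigma'\restr_D$ for all $D\in E(\sigma')$.
\item For any non-empty family of congruences $\sigma_n$, we have $E(\bigvee_n\sigma_n)=\bigcap_nE(\sigma_n)$. On each class $D$ in this set, $\bigvee_n\sigma_n$ restricts to $\bigvee_n(\sigma_n\restr_D)$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (i) in two steps.

\step1 Let $\sigma\in\Cong(S)$, and put $\tau_D=\sigma\restr_D$ for $D\in E(\sigma)$. By Lemma \ref{lem:hull}(ii), each $\tau_D$ is local, and $\sigma$ is contained in the congruence $\rho=\bigcap_{D\in E(\sigma)}\tau_D^*$. Rules (St1) and (St2) follow at once. We claim that $\rho\sub\sigma$.

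By well-foundedness, every $\sigma$-class has an element whose $\gJ$-class is minimal among those it meets. By Lemma \ref{lem:ess}, this $\gJ$-class is essential. It therefore suffices to consider $(x,y)\in\rho$ with $C=J_x$ and $D=J_y$ both in $E(\sigma)$. Since $(x,y)\in\tau_C^*$ and $C$ is essential for $\tau_C^*$, Lemma \ref{lem:ess} gives $D\geq C$. Symmetrically $C\geq D$. So $C=D$, and $(x,y)\in\tau_D^*\restr_D=\tau_D\sub\sigma$.

\step2 Let $(\tau_D)_{D\in E}$ be a stack. Minimal $\gJ$-classes exist, and belong to $E$ by (St2), so $E$ is non-empty. Put $\sigma=\bigcap_{C\in E}\tau_C^*$.

Let $D\in E$. By Lemma \ref{lem:hull}(iii), $D$ is essential for $\sigma$ and $\sigma\restr_D\sub\tau_D$. Conversely, $\tau_D\sub\tau_C^*$ for every $C\in E$. This holds by (St1) if $C<D$, by Lemma \ref{lem:hull}(i) if $C=D$, and by \eqref{eq:far} if $C\not\leq D$. Thus $\sigma\restr_D=\tau_D$.

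If $D\notin E$, the pair provided by (St2) lies in every $\tau_C^*$, again using \eqref{eq:far} when $C\not\leq D$. So $D$ is not essential for $\sigma$. This completes the proof of (i).

\medskip
Part (ii) follows from Lemma \ref{lem:hull}(iii), since $\sigma'$ is the intersection of the hulls in its stack. For (iii), note that $\bigvee_n\sigma_n\sub\tau^*$ if and only if every $\sigma_n\sub\tau^*$. Apply Lemma \ref{lem:hull}(iii) to both statements, with $\tau$ ranging over $\Loc_S(D)$.
\end{proof}

An ideal of $S$ satisfies the same hypotheses as $S$. The question of which of its congruences lift becomes a local one.

\begin{cor}\label{cor:ideal}
Let $I$ be an ideal of a well-founded regular partial semigroup $S$. The congruences on $I$ correspond to the stacks on $I$, as in Theorem \ref{thm:main}. The congruence with stack $(\tau_D)_{D\in E}$ is the restriction of a congruence on $S$ if and only if $\tau_D\in\Loc_S(D)$ for all $D\in E$.
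\end{cor}

\begin{proof}
If each $\tau_D$ is local in $S$, the intersection of the hulls formed in $S$ restricts to the given congruence. Conversely, suppose $\sigma\in\Cong(S)$ restricts to it. Everything below a class $D\in E$ lies in $I$, so $D$ is essential for $\sigma$. Hence $\tau_D=\sigma\restr_D\in\Loc_S(D)$.
\end{proof}

\begin{rem}
Neither hypothesis of Theorem \ref{thm:main} can be dropped. Let $G$ be a non-trivial group, and let $S=G\times\{0,1,2,\ldots\}$ with $(g,m)(h,n)=(gh,\max(m,n))$. This semigroup is regular and stable, and its ideals form a chain. The universal congruence and the kernel of the projection onto $G$ are distinct, yet neither has an essential class.

For regularity, take the semigroup $\{0,a,b\}$ in which all products are $0$. Equality and the congruence with classes $\{0\}$ and $\{a,b\}$ have the same essential classes, and the same restrictions to them.
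\end{rem}

\section{Stable classes and chains of ideals}\label{sect:stable}

Section \ref{sub:triples} describes the local lattice of a stable class. Section \ref{sub:chains} identifies when stacks reduce to sequences of normal subgroups.

\subsection{Local congruences on stable classes}\label{sub:triples}

Let $D$ be a \emph{stable} $\gJ$-class of a regular partial semigroup $S$. This means that, for $x\in D$, we have $xa\mathrel\gR x$ whenever $xa\in D$, and $ax\mathrel\gL x$ whenever $ax\in D$. Fix an idempotent $e\in D$, and put
\[
L=Se\cap D,\qquad R=eS\cap D,\qquad G=L\cap R.
\]
These are the $\gL$-, $\gR$- and $\gH$-classes of $e$, and $G$ is a group. We use the standard facts behind the Rees Theorem. Each $p\in L$ has some $i\in R$ with $ip=e$, and dually. Any product $ip$, with $i\in R$ and $p\in L$, lies in $G$ or below $D$. Finally $D=LR$, and $pi=p'i'$ if and only if $(p',i')=(pg,g^{-1}i)$ for some $g\in G$.

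For $N\unlhd G$, a \emph{left $N$-relation} is an equivalence $\alpha\sub\nab_L$ on $L$ that restricts to congruence modulo $N$ on $G$, and such that for all $(p,p')\in\alpha$:
\begin{itemize}
\item for $a\in S$, the products $ap,ap'$ are $\alpha$-related or both lie outside $D$;
\item for $g\in G$, we have $(pg,p'g)\in\alpha$.
\end{itemize}
\emph{Right $N$-relations} $\beta$ on $R$ are defined dually. The least and greatest left $N$-relations are
\begin{align*}
\alpha_N^-&=\{(p,pn):p\in L,\ n\in N\},\\
\alpha_N^+&=\{(p,p')\in\nab_L:\text{for all $i\in R$, $ip$ and $ip'$ are congruent modulo $N$ or both outside $D$}\}.
\end{align*}
(For the invariance of $\alpha_N^+$, note that $ap\in D$ if and only if $iap\in D$ for some $i\in R$, and then $ia\in R$.) We define $\beta_N^\pm$ dually. A pair $(p,pg)$ with $g\in G$ lies in $\alpha_N^+$ only if $g\in N$.

\begin{prop}\label{prop:triples}
The map $\tau\mapsto(\tau\restr_L,\tau\restr_R)$ is an order isomorphism from $\Loc_S(D)$ to the set of pairs $(\alpha,\beta)$ consisting of a left and a right $N$-relation for a common $N\unlhd G$. Its inverse is given by
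\[
\tau=\{(pi,p'i'):(p,p')\in\alpha,\ (i,i')\in\beta\}.
\]
Moreover, if $x\sim y$, then $(x,y)\in\tau^*$ if and only if $xp\equiv_\tau yp$ for all $p\in L$ and $ix\equiv_\tau iy$ for all $i\in R$.
\end{prop}

\begin{proof}
Let $\tau$ be local. It restricts on $G$ to congruence modulo some $N$, and $\alpha=\tau\restr_L$ and $\beta=\tau\restr_R$ are $N$-relations. Every displayed pair lies in $\tau$, since $pi\mathrel\tau p'i\mathrel\tau p'i'$. Conversely, let $pi\mathrel\tau p'i'$. Choose $u\in L$ with $iu=e$. Then $p\mathrel\tau p'g$, where $g=i'u\in G$. Replacing $(p',i')$ by $(p'g,g^{-1}i')$, we may assume $p\mathrel\alpha p'$. Choose $v\in R$ with $vp=e$. Then $vp'\in N$, and $i\mathrel\tau vp'i'\mathrel\tau i'$.

Now start with $N$-relations $\alpha,\beta$, and define $\tau$ as displayed. It is an equivalence, because factorisations are unique up to $G$, and $\alpha,\beta$ are $G$-invariant. It is local, because $api\in D$ if and only if $ap\in D$, and dually. If a displayed pair lies in $L\times L$, then $i,i'\in G$ are congruent modulo $N$, so $pi\mathrel\alpha p'i\mathrel\alpha p'i'$. Thus $\tau\restr_L=\alpha$, and dually $\tau\restr_R=\beta$.

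The last assertion follows from $D=LR$ and the locality of $\tau$.
\end{proof}

The local congruence given by $(\alpha_N^-,\beta_N^-)$ is the relation $\nu_N\sub\gH$ of \cite{EMRT,ER}.

\begin{rem}\label{rem:top}
Suppose $D$ is a maximal $\gJ$-class. Only multipliers from $D$ then matter, and these send $\alpha_N^+$-related pairs into $\alpha_N^-$ or out of $D$. Consequently the left $N$-relations are precisely the relations
\[
\{(p,p')\in\alpha_N^+:(pG,p'G)\in\varepsilon\},
\]
where $\varepsilon$ is an \emph{arbitrary} equivalence on $\{pG:p\in L\}$ contained in the one induced by $\alpha_N^+$. The dual statement holds for right $N$-relations.
\end{rem}

We call $D$ \emph{faithful} if $\alpha_G^+$ and $\beta_G^+$ are contained in $\gH$. This is a condition on the zero patterns of the rows and columns of the matrix $(ip)$; compare \cite[Section 9]{BEMMR}. By Proposition \ref{prop:triples}, $D$ is faithful if and only if $\Loc_S(D)=\{\nu_N:N\unlhd G\}$.

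In general, the greatest local congruence $\omega_D$ is given by $(\alpha_G^+,\beta_G^+)$. Its hull consists of the pairs $x\sim y$ such that $ixp\in D\Leftrightarrow iyp\in D$ for all $i\in R$ and $p\in L$. We say $D$ \emph{detects} a higher class $D'$ if $\omega_D^*$ relates no element of $D'$ to an element below $D'$.

\subsection{Congruences on chains of ideals}\label{sub:chains}

Let $U$ be stable and regular, with $\gJ$-classes $D_0<D_1<\cdots$ indexed by the ordinals $t<\xi$, where $\xi$ is arbitrary. Let $G_t$ be a group $\gH$-class in $D_t$, and put $I_t=\bigcup_{s\leq t}D_s$ and $I_{<t}=\bigcup_{s<t}D_s$. As in \cite{ER}, we say $\nabla\mathsf{gen}(I_t)$ holds if every pair $x\sim y$ with $x\in D_t$ and $y\in I_t\setminus H_x$ generates the universal congruence on $I_t$.

\begin{thm}\label{thm:chain}
For $0<k<\xi$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
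\item Each $D_t$ with $t\geq k$ is faithful and detects $D_{t+1}$, if the latter exists; and $D_k$ is essential for every non-universal congruence on $I_k$.
\item Every non-universal congruence $\sigma$ on an ideal $I\supseteq I_k$ has the form
\[
\sigma=\sigma\restr_{I_{<q}}\cup\bigcup_{t\geq q,\ D_t\sub I}\nu_{N_t},
\]
where $q\geq k$, $D_q\sub I$, each $N_t\unlhd G_t$, and $\sigma\restr_{I_{<q}}$ is universal if $q>k$.
\item $\nabla\mathsf{gen}(I_t)$ holds for all $k\leq t<\xi$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Suppose $D_s$ is essential for $\sigma$, where $s\geq k$. We claim that all higher classes are too. If not, let $t>s$ be least with $D_t$ inessential, and take $(x,y)\in\sigma$ with $x\in D_t$, $y\in D_u$ and $u<t$. Lemma \ref{lem:ess} gives $u\geq s$, so $D_u$ is essential and $\sigma\sub\omega_{D_u}^*$. But a suitable multiple of $(x,y)$ lies in $D_{u+1}\times I_u$, contrary to detection.

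Let $q\geq k$ be least with $D_q$ essential. By Lemma \ref{lem:ess}, each $D_t$ with $t\geq q$ is a union of $\sigma$-classes, and by faithfulness $\sigma\restr_{D_t}$ is some $\nu_{N_t}$. If $q>k$, then $\sigma\restr_{I_k}$ is universal, and every element of $I_{<q}$ is related to an element of $I_k$. So $\sigma\restr_{I_{<q}}$ is universal. The same argument shows that $q$ exists, as $\sigma$ is not universal.

(b)$\Rightarrow$(c). Take $I=I_t$.

(c)$\Rightarrow$(a). Every $x\in U$ shares its domain and range with an element of $D_0$. Indeed, if $z=axb\in D_0$ and $z=zz'z$, then $xbz'ax$ is such an element. So for $t>0$, the congruence $\omega_{D_t}^*$ is not universal on any ideal containing $D_t$. Applying (c) to this congruence on $I_t$ and $I_{t+1}$ gives faithfulness and detection, respectively. The last condition follows from $\nabla\mathsf{gen}(I_k)$.
\end{proof}

\begin{rem}
The sequences that occur in (b) are determined by (St1). Writing $e_t$ for the identity of $G_t$, the pairs $(e_t,g)$ with $g\in N_t$ must lie in the hull of each lower member of the stack.

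For $k\geq1$, the hypotheses of \cite[Theorems 4.2 and 10.8]{ER} imply (c), by \cite[Lemma 3.8]{ER} and induction. Their third separation axiom adds that, for $t>q$, the group $N_t$ is trivial (in Theorem 4.2), or that $\nu_{N_t}$ generates a congruence contained in $\gH$ (in Theorem 10.8). Their lifting hypothesis ensures that every congruence on $I_k$ occurs. This is how their lists arise from ours.
\end{rem}

\section{Categories of independence algebras}\label{sect:E}

Our first application is to a family in which faithfulness can fail at every level except the top. After the definitions in Section \ref{sub:Edef}, we find the local lattices in Section \ref{sub:Eloc} and the congruences in Section \ref{sub:Econg}.

\subsection{Definitions and preliminaries on $\E$}\label{sub:Edef}

An \emph{independence algebra} $\A$ is an algebra in which subalgebra generation has the exchange property, and every map from a basis into $\A$ extends to an endomorphism. Examples include sets, vector spaces, affine spaces and free $G$-sets. We need only the following basic facts; see \cite{Go}. Independent subsets of a subalgebra extend to bases, and dimension is well defined. Any map from an independent set $X$ into $\A$ extends uniquely to a homomorphism on $\langle X\rangle$.

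It follows that a surjective homomorphism $p$ between subalgebras has a \emph{section} $s$, meaning that $sp=1$. An injective homomorphism on a non-empty subalgebra has a retraction. A homomorphism on a finite-dimensional subalgebra is injective if and only if it preserves the dimension.

Let $\C$ be a non-empty set of non-empty finite-dimensional subalgebras of $\A$, and let $\E=\E(\C)$ be the category of all homomorphisms between them. Let $\xi\leq\omega$ be the least strict upper bound of their dimensions. Put $m=0$ if $\A$ has constants, meaning that $\langle\varnothing\rangle\neq\varnothing$, and $m=1$ otherwise. Fix independent elements $b_j$ for $1\leq j<\xi$, and define
\[
F_r=\langle b_1,\ldots,b_r\rangle,\qquad G_r=\Aut(F_r)\qquad(m\leq r<\xi).
\]
We write $\iota:F_r\to F_{r+1}$ for the inclusion. For $u\in F_r$, let $\rho_u:F_{r+1}\to F_r$ be the retraction with $b_{r+1}\mapsto u$. Every injection $F_r\to F_{r+1}$ has the form $\iota g$, and every surjection $F_{r+1}\to F_r$ has the form $g\rho_u$, with $g\in G_{r+1}$.

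The \emph{rank} of a morphism is the dimension of its image. A morphism of rank $r$ is a surjection onto $F_r$ followed by an injection. Hence $\E$ is regular and stable, and its $\gJ$-classes form the chain $D_m<D_{m+1}<\cdots$, where $D_r$ consists of the morphisms of rank $r$. We fix an ideal $S=I_t$, consisting of the morphisms of rank at most $t$; here $m\leq t<\xi$ or $t=\xi=\omega$. A level $r$ is \emph{inner} if $r<t$.

For each $r$, choose a surjection $\pi_r$ from an object onto $F_r$, with a section $s_r$. Identify a homomorphism $\phi$ out of $F_r$ with $\pi_r\phi$, and one into $F_r$ with $\phi s_r$. This respects products and ranks, so we may treat the $F_r$ as objects. In the notation of Section \ref{sub:triples} for $D_r$, we then have $e=1$ and $G=G_r$. The set $L$ consists of the surjections onto $F_r$, and $R$ of the injections from $F_r$.

\begin{lemma}\label{lem:factor}
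Let $x\in\E$ have rank greater than $r$.
\begin{enumerate}
\item If $p$ maps into $F_r$ and $xp$ is surjective, then $p=\hat p\rho_u$ for some $u\in F_r$ and some $\hat p$ into $F_{r+1}$ with $x\hat p$ surjective.
\item If $i$ is defined on $F_r$ and $ix$ is injective, then $i=\iota\hat\imath$ for some $\hat\imath$ on $F_{r+1}$ with $\hat\imath x$ injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a section $s$ of $p$ with image inside $\im x$, and $z\in\im x\setminus\im s$. Extend $b_1s,\ldots,b_rs,z$ to a basis. Let $\hat p$ send $z$ to $b_{r+1}$ and agree with $p$ on the rest of this basis, and put $u=zp$.

(ii) Send $b_{r+1}$ to any $z$ with $zx\notin\im(ix)$.
\end{proof}

\subsection{Local congruences in $\E$}\label{sub:Eloc}

Let $\theta$ be a congruence on the algebra $F_r$. For homomorphisms $p,p'$ into $F_r$ with the same domain, write $p\mathrel\theta p'$ if $wp\mathrel\theta wp'$ for all $w$. We call $\theta$ \emph{admissible} if it is $G_r$-invariant, and every $\phi\in\End(F_r)$ with $\phi\mathrel\theta1$ is an automorphism. These $\phi$ then form a normal subgroup $\Gamma(\theta)$ of $G_r$.

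\begin{lemma}\label{lem:left}
Let $r$ be inner and $N\unlhd G_r$. The left $N$-relations are precisely
\[
\alpha(N,\theta)=\{(p,p')\in\nab_L:pn\mathrel\theta p'\text{ for some }n\in N\},
\]
for admissible $\theta$ with $\Gamma(\theta)\leq N$. Two surjections with a common section are $\alpha(N,\theta)$-related if and only if they are $\theta$-related. In particular, $\alpha(N,\theta)$ determines $\theta$.
\end{lemma}

\begin{proof}
Let $\theta$ be as stated. Then $\alpha(N,\theta)$ is a $G_r$-invariant equivalence, and it is congruence modulo $N$ on $G_r$. Suppose $pn\mathrel\theta p'$, and that $ap$ has a section $s$. Then $sap'n^{-1}\mathrel\theta1$, so $ap'$ is surjective by admissibility; also $apn\mathrel\theta ap'$. Thus $\alpha(N,\theta)$ is a left $N$-relation. If $p$ and $p'$ have a common section, then $pn\mathrel\theta p'$ gives $n\mathrel\theta1$, and so $p\mathrel\theta p'$.

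Conversely, let $\alpha$ be a left $N$-relation. Define an equivalence $\theta$ on $F_r$ by $u\mathrel\theta v\Leftrightarrow\rho_u\mathrel\alpha\rho_v$. All multipliers used below have rank at most $r+1$, and so belong to $S$.

\step1 We show that if $p,p':A\to F_r$ have a common section $s$, then $p\mathrel\alpha p'$ if and only if $wp\mathrel\theta wp'$ for all $w\in A$.

Given $w$, let $a:F_{r+1}\to A$ extend $s$ by $b_{r+1}\mapsto w$. Then $ap=\rho_{wp}$ and $ap'=\rho_{wp'}$, which gives the forward implication.

For the converse, extend $b_1s,\ldots,b_rs$ to a basis of $A$. Changing one value at a time, we may assume that $p$ and $p'$ differ on just one basis element $y$. Let $a:A\to F_{r+1}$ send $y$ to $b_{r+1}$ and agree with $p$ on the rest of the basis. Then $(p,p')=(a\rho_{yp},a\rho_{yp'})\in\alpha$.

\step2 We show that $\theta$ is admissible and $\Gamma(\theta)\leq N$.

If $u\mathrel\theta v$, then Step 1 gives $w\rho_u\mathrel\theta w\rho_v$ for all $w\in F_{r+1}$. The maps $u\mapsto w\rho_u$ are the unary polynomials of $F_r$, so $\theta$ is a congruence. Step 1 applied to $\rho_ug$ and $\rho_vg$ shows that $\theta$ is $G_r$-invariant.

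Now let $\phi\mathrel\theta1$. We prove that $\phi\in N$ by induction on the number of $b_j$ moved by $\phi$. Suppose $\phi$ moves $b_j$ to $u$. Let $\psi\in\End(F_r)$ and $a:F_r\to F_{r+1}$ send $b_j$ to $u$ and $b_{r+1}$, respectively, and fix the other basis elements. Then $(1,\psi)=(a\rho_{b_j},a\rho_u)\in\alpha$, so $\psi\in N$. The map $\phi\psi^{-1}$ is $\theta$-related to $1$ and moves fewer basis elements, so it lies in $N$.

\step3 Let $p\sim p'$ in $L$, and let $s$ be a section of $p$. If $(p,p')$ belongs to either $\alpha$ or $\alpha(N,\theta)$, then $n=sp'\in N$, and $p$ and $p'n^{-1}$ have the common section $s$. Both relations contain $\alpha_N^-$, and they agree on pairs with a common section. So they are equal.
\end{proof}

Call two $r$-dimensional subalgebras \emph{parallel} if every homomorphism $\A\to F_r$ is injective on both or on neither. This is an equivalence relation. It is preserved by injective homomorphisms, since homomorphisms into $F_r$ extend to $\A$.

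\begin{lemma}\label{lem:par}
If $X\neq Y$ are parallel, then $X\cap Y=\varnothing$, and $Y\sub\langle X,y\rangle$ for every $y\in Y$.
\end{lemma}

\begin{proof}
Take $y\in Y\setminus X$. If $z\in X\cap Y$, some retraction $\A\to X$ sends $y$ to $z$. If $z\in Y\setminus\langle X,y\rangle$, some retraction sends $y$ and $z$ to the same element. In either case the retraction is injective on $X$ but not on $Y$, a contradiction.
\end{proof}

Let $r+1<\xi$. We call level $r$ \emph{affine} if there are distinct parallel subalgebras of dimension $r$. By Lemma \ref{lem:par}, there are then no constants, and $F_r$ has a unique parallel $Y_r$ containing $b_{r+1}$; moreover $Y_r\sub F_{r+1}$. Each $\rho_u$ maps $Y_r$ isomorphically onto $F_r$, and we define the group of \emph{translations}
\[
T_r=\big\langle(\rho_u\restr_{Y_r})^{-1}(\rho_v\restr_{Y_r}):u,v\in F_r\big\rangle\leq G_r.
\]
The displayed generator sends $u$ to $v$, so $T_r$ is transitive on $F_r$.

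\begin{lemma}\label{lem:right}
Let $r+1<\xi$ and $N\unlhd G_r$. Then $\beta_N^+\neq\beta_N^-$ if and only if level $r$ is affine and $T_r\leq N$. If $r$ is inner, then there are no right $N$-relations other than $\beta_N^\pm$.
\end{lemma}

\begin{proof}
A pair in $\beta_N^+$ lies in $\beta_N^-$ if and only if its members have the same image. Let $(i,i')\in\beta_N^+$ have distinct images $X,Y$. These are parallel, so level $r$ is affine. Choose $y\in Y$, and a morphism $a$ into $F_{r+1}$ with $ia=\iota$ and $ya=b_{r+1}$. The relation $\beta_N^+$ is the same for $\E$ as for $S$, so $(\iota,i'a)\in\beta_N^+$, and $i'a$ has image $Y_r$.

Now, for an injection $j:F_r\to F_{r+1}$ with image $Y_r$, we have $(\iota,j)\in\beta_N^+$ if and only if $j\rho_u\in N$ for all $u$. If this holds, then $N$ contains all the elements $(j\rho_u)^{-1}(j\rho_v)$, which generate $T_r$. Conversely, if $T_r\leq N$, it holds for $j=(\rho_v\restr_{Y_r})^{-1}$. This proves the first assertion.

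Let $r$ be inner, and suppose a right $N$-relation $\beta$ contains the pair $(i,i')$ above. Let $(j,j')\in\beta_N^+$ have distinct images $X',Y'$, and choose $y'\in Y'$. There is a morphism $a$ of rank $r+1$ with $ia=j$ and $ya=y'$, so $(j,i'a)\in\beta$. The image of $i'a$ is parallel to $X'$ and contains $y'$, so it equals $Y'$. Thus $(i'a,j')\in\beta_N^-\sub\beta$, and $(j,j')\in\beta$. Hence $\beta=\beta_N^+$.
\end{proof}

By Proposition \ref{prop:triples}, the local congruences at an inner level $r$ are therefore indexed by triples. We write them as $\tau(N,\theta,\varepsilon)$, where
\begin{equation}\label{eq:triple}
\begin{gathered}
N\unlhd G_r,\qquad\theta\text{ is admissible},\qquad\Gamma(\theta)\leq N,\qquad\varepsilon\in\{0,1\},\\
\text{and $\varepsilon=1$ only if level $r$ is affine and $T_r\leq N$.}
\end{gathered}
\end{equation}
The values $\varepsilon=0$ and $\varepsilon=1$ select $\beta_N^-$ and $\beta_N^+$, respectively, and the triples are ordered componentwise. If $t$ is finite, the local congruences at level $t$ are given by Remark \ref{rem:top}.

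For a local congruence $\tau$ on $D_r$, at any level, let $N(\tau)$ be its normal subgroup, and put
\[
\theta(\tau)=\{(wp,wp'):\text{$(p,p')\in\tau\restr_L$ have a common section, and $w$ is in their domain}\}.
\]
This relation is $G_r$-invariant, and equals $\theta$ when $\tau=\tau(N,\theta,\varepsilon)$.

\subsection{Congruences on ideals of $\E$}\label{sub:Econg}

We first make (St1) explicit for consecutive levels.

\begin{lemma}\label{lem:compat}
Let $r$ be inner, let $\tau'=\tau(N',\theta',\varepsilon')$ be local on $D_r$, and let $\tau$ be local on $D_{r+1}$. Then $\tau\sub\tau'^*$ if and only if the following hold for all $g\in N(\tau)$ and $u\in F_r$:
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item the map $h=\iota g\rho_u$ belongs to $N'$, and $(b_{r+1}g\rho_u,\,uh)\in\theta'$;
\item if $\varepsilon'=0$, then $F_rg=F_r$;
\item $(v\rho_u,w\rho_u)\in\theta'$ for all $(v,w)\in\theta(\tau)$.
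\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=N(\tau)$, and let $\alpha,\beta$ be the left and right relations of $\tau$. Since $\tau'^*$ is a congruence, it contains $\tau$ if and only if it contains $\alpha$ and $\beta$. We test membership of $\tau'^*$ using Proposition \ref{prop:triples}.

\step1 We show that $\nu_N\sub\tau'^*$ if and only if (K1) and (K2) hold.

The inclusion holds if and only if $(1,g)\in\tau'^*$ for all $g\in N$. As $N$ is normal, this amounts to $(\rho_u,g\rho_u)\in\tau'$ and $(\iota,\iota g)\in\tau'$ for all $g\in N$ and $u\in F_r$. The first condition says that $\rho_un\mathrel{\theta'}g\rho_u$ for some $n\in N'$. Restricting to $F_r$ gives $n\mathrel{\theta'}h$, so $h\in N'$ and we may take $n=h$. Thus the first condition is (K1).

Assume (K1), and let $p:F_{r+1}\to F_r$. If $\iota p$ is invertible, then $p\in\rho_uG_r$ for some $u$, and so $\iota gp$ is congruent to $\iota p$ modulo $N'$. If $\iota gp$ is invertible, apply this to $g^{-1}$ and $gp$. Hence $(\iota,\iota g)\in\beta_{N'}^+$, and the second condition reduces to (K2).

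From now on we assume (K1) and (K2).

\step2 We show that $\alpha\sub\tau'^*$ if and only if (K3) holds.

Modulo $\nu_N$, it suffices to consider $(p,p')\in\alpha$ with a common section. Suppose $i$ is defined on $F_r$ and $ip$ is injective. By Lemma \ref{lem:factor}, $i=\iota\hat\imath$ with $\hat\imath p\in G_{r+1}$. Then $(\hat\imath p,\hat\imath p')\in\nu_N\sub\tau'^*$, and so $(ip,ip')\in\tau'$. The same holds with $p$ and $p'$ interchanged.

The remaining tests use the surjections $g\rho_u$, with $g\in G_{r+1}$. The maps $pg\rho_u$ and $p'g\rho_u$ have a common section, so they are $\tau'$-related if and only if they are $\theta'$-related. By the invariance of $\theta(\tau)$, this holds in all cases if and only if (K3) does.

\step3 We show that $\beta\sub\tau'^*$.

Let $(i,i')\in\beta$. If the images coincide, the pair lies in $\nu_N$, so assume they differ. Then $r+2<\xi$, and $T_{r+1}\leq N$ by Lemma \ref{lem:right}. So $N$ is transitive on $F_{r+1}$, and (K2) forces $\varepsilon'=1$.

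Suppose $ip$ is a surjection onto $F_r$. By Lemma \ref{lem:factor}, $p=\hat p\rho_u$ with $i\hat p\in G_{r+1}$. Then $(i\hat p,i'\hat p)\in\nu_N$, and so $(ip,i'p)\in\tau'$. The same holds with $i$ and $i'$ interchanged.

Finally, let $j:F_r\to F_{r+1}$ be injective. If $jip\in G_r$, then $ip$ is surjective, so $jip$ and $ji'p$ are congruent modulo $N'$ by the previous paragraph. By symmetry, $(ji,ji')\in\beta_{N'}^+\sub\tau'$.
\end{proof}

\begin{thm}\label{thm:E}
Let $S=I_t$ be an ideal of $\E(\C)$. The congruences on $S$ are precisely $\nab_S$ and the relations
\[
\nab_{I_{<q}}\cup\tau_q\cup\tau_{q+1}\cup\cdots,
\]
where $q$ is an integer with $m\leq q\leq t$, there is one term $\tau_r$ for each $r\geq q$ with $D_r\sub S$, and:
\begin{itemize}
\item at each inner level, $\tau_r=\tau(N_r,\theta_r,\varepsilon_r)$ for a triple as in \eqref{eq:triple};
\item if $t$ is finite, $\tau_t$ is a local congruence as in Remark \ref{rem:top};
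\item each consecutive pair $(\tau',\tau)=(\tau_r,\tau_{r+1})$ satisfies \textup{(K1)--(K3)}.
\end{itemize}
The data are unique if we require $\tau_m\neq\nab_{D_m}$ when $q=m$.
\end{thm}

\begin{proof}
\step1 We show that the consecutive inclusions $\tau_{r+1}\sub\tau_r^*$ imply (St1).

Let $(x,y)\in\tau_{r+1}^*$, with both ranks greater than $r$. If $xp$ is a surjection onto $F_r$, write $p=\hat p\rho_u$ as in Lemma \ref{lem:factor}. Then $(x\hat p,y\hat p)\in\tau_{r+1}\sub\tau_r^*$, whence $(xp,yp)\in\tau_r$. Injections are handled by the other part of that lemma, and $x,y$ may be interchanged. Thus $(x,y)\in\tau_r^*$, and (St1) follows by induction.

Given data as in the statement, adjoin $\tau_m=\nab_{D_m}$ if $q>m$. The hull of this relation is universal, and every hom-set contains a morphism of rank $m$. So by Lemma \ref{lem:compat} we have a stack. By Lemma \ref{lem:ess}, each $D_r$ with $r\geq q$ is a union of classes of the corresponding congruence. Every element of $I_{<q}$ is related to an element of $D_m$. So this congruence is the displayed relation.

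\step2 Conversely, suppose $D_r$ is inessential for a congruence $\sigma$. We show that so is every $D_s$ with $m<s<r$, and that $\sigma\restr_{D_m}$ is universal. Theorem \ref{thm:main} and Lemma \ref{lem:compat} then complete the proof.

The identity of $F_r$ is $\sigma$-related to some $f\in\End(F_r)$ of smaller rank. Suppose $D_s$ is essential, where $s<r$, and write $\sigma\restr_{D_s}=\tau(N,\theta,\varepsilon)$. If $s\geq2$, choose an injection $i:F_s\to F_r$ whose image contains two distinct points identified by $f$. Then $i\mathrel\sigma if$ with $if$ below $D_s$, a contradiction. If $s=1$, choose $i$ with image not contained in $\im f$. Then $i$ and $if$ are related and have different images, so $\varepsilon=1$. There are then no constants, and $m=1$. Thus $s=m$ in all cases.

We may therefore take $r=m+1$ and $s=m$. If $m=0$, then $G_0$ is trivial, and each object receives just one injection from $F_0$. If $m=1$, we have seen that $\varepsilon=1$. The transitive group $T_1\leq N$ then equals $G_1$, since an automorphism of $F_1$ is determined by its value at $b_1$. In both cases $N=G_m$ and the right relation is universal.

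Write $f=pi$, with $p$ a surjection onto $F_m$. For every $u\in F_m$ we have $i\rho_u\in G_m$, and hence $\rho_u\mathrel\sigma p(i\rho_u)\mathrel\sigma p$. So $\theta$ is universal, and therefore so is $\sigma\restr_{D_m}$.
\end{proof}

When $\C=\{\A\}$, the top class is the group of units, and we obtain the answer to \cite[Problem 8.10]{ABG}.

\begin{cor}
Let $\A$ be a non-empty independence algebra of finite dimension $n$. The congruences on $\End(\A)$ are the universal one and the relations
\[
\nab_{I_{<q}}\cup\bigcup_{q\leq r<n}\tau(N_r,\theta_r,\varepsilon_r)\cup\nu_{N_n}\qquad(m\leq q\leq n),
\]
where the triples are as in \eqref{eq:triple}, $N_n\unlhd\Aut(\A)$, and consecutive levels satisfy \textup{(K1)--(K3)}, with $\theta(\nu_{N_n})$ being equality. \qed
\end{cor}

\begin{rem}
Let $\A$ be a free $G$-set, so that $\End(\A)=G\wr\mathcal T_n$ and $G_r=G\wr\mathcal S_r$. The admissible congruences are the relations $\theta_K$, for $K\unlhd G$, that reduce each orbit modulo $K$; we have $\Gamma(\theta_K)=K^r$. Only level $1$ is affine. For $r\geq2$, writing $\theta_r=\theta_{K_r}$, conditions (K1)--(K3) say the following. The group $N_{r+1}$ is contained in $G^{r+1}$. Each of its elements $(g_1,\ldots,g_{r+1})$ satisfies $(g_1,\ldots,g_r)\in N_r$, and has all entries in a single coset of $K_r$ that is central in $G/K_r$.

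Next let $\A$ be an affine space over a field. Every admissible congruence is trivial, every inner level is affine, and $T_r$ is the usual translation group. For $r\geq2$, the conditions say that $N_{r+1}$ is trivial if $\varepsilon_r=0$. If $\varepsilon_r=1$, they say that $N_{r+1}$ consists of maps $x\mapsto cx+v$ whose ratios $c$ occur among such maps in $N_r$.

In both examples, with $G$ non-trivial, no inner class is faithful. By Theorem \ref{thm:chain}, the hypotheses of \cite[Theorems 4.2 and 10.8]{ER} then hold only with the whole monoid as the cut-off ideal, provided $n\geq3$.
\end{rem}

\section{Transformation and linear categories}\label{sect:Q}

Our second application involves unstable classes and transfinite chains. For a single set, the result is Mal'cev's theorem \cite{Ma52}, and the difference rank used below is his device. For a single vector space, compare \cite{Ma53}. Our concern is with categories and their ideals.

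\subsection{Definitions and local congruences in $\Q$}

Let $\Q$ be the category of all maps between the members of a set of non-empty sets, or of all linear maps between the members of a set of vector spaces over a field $\F$. No restriction is placed on cardinalities. For sets, ``dimension'' means size, $\oplus$ means disjoint union, and ``trivial intersection'' means empty intersection. Put $(m,Z)=(1,\{1\})$ for sets, and $(m,Z)=(0,\F^\times)$ for vector spaces.

The category $\Q$ is regular, and its $\gJ$-classes $D_\kappa$ are well ordered by the rank $\kappa$. As in Section \ref{sub:Edef}, we treat a set or space $F_\kappa$ of dimension $\kappa$ as an object, and put $G_\kappa=\Aut(F_\kappa)$.

For finite $\kappa>m$, the class $D_\kappa$ is stable and faithful. Indeed, for two surjections onto $F_\kappa$ with different kernels, some $\kappa$-dimensional subobject is mapped injectively by just one of them. For two different $\kappa$-dimensional subobjects, some map to $F_\kappa$ is injective on just one of them. So the local congruences at these levels are the $\nu_N$.

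For $x\sim y$, the \emph{difference rank} $\delta(x,y)$ is $\rank(x-y)$ for linear maps. For maps of sets it is $|Wx\cup Wy|$, where $W=\{w:wx\neq wy\}$. For $H\leq Z$, and $\zeta$ equal to $1$ or to an infinite cardinal at most $\kappa$, define
\[
\tau_\kappa(H,\zeta)=\{(x,y)\in\nab_{D_\kappa}:\delta(x,cy)<\zeta\text{ for some }c\in H\}.
\]
This is a local congruence. Indeed, multiplication does not increase $\delta$, and a change of difference rank less than $\zeta$ cannot move a map into or out of $D_\kappa$.

For infinite $\kappa$ and $\mu\leq\kappa$, write $F_\kappa=F'\oplus F''$, with summands of dimensions $\mu$ and $\kappa$. Let $e_\mu$ be the idempotent that fixes $F''$ pointwise and sends $F'$ to a single point $z\in F''$, where $z=0$ in the linear case. Note that $e_0=1$.

\begin{lemma}\label{lem:free}
Let $x\sim y$, and let $\mu$ be $1$ or infinite. Suppose $\delta(x,y)\geq\mu$ in the case of sets, or $\delta(x,cy)\geq\mu$ for all $c\in\F$ in the linear case. After possibly interchanging $x$ and $y$, there is a subobject $X$ of dimension $\mu$ such that $x$ is injective on $X$, and $Xx$ and $Xy$ intersect trivially.
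\end{lemma}

\begin{proof}
For sets, the case $\mu=1$ is clear. If $\mu$ is infinite, we may assume that $x$ is injective on some $W_0\sub W$ of size $\mu$. Draw an arc $w\to w'$ in $W_0$ when $wy=w'x$. There are no loops, and out-degrees are at most $1$, so this graph is $3$-colourable. Take $X$ to be a colour class of size $\mu$.

For vector spaces, use Zorn's Lemma to choose $X$ maximal such that $x$ is injective on $X$ and $Xx\cap Xy=0$. Suppose $\dim X<\mu$. Fix a complement of $Xx+Xy$, and let $V$ consist of the vectors sent into it by both $x$ and $y$. Then $V$ has codimension less than $\mu$. By maximality, $vx\in\F(vy)$ for every $v\in V$. This forces $x=cy$ on $V$ for a single $c\in\F$, so $\delta(x,cy)<\mu$, a contradiction. Now pass to a subspace of dimension $\mu$.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $\kappa$ be infinite, and let $S$ be an ideal of $\Q$ containing $D_\kappa$. The local congruences on $D_\kappa$ are precisely the $\tau_\kappa(H,\zeta)$. A congruence on $S$ contains $\tau_\kappa(H,\zeta)$ if and only if it contains $(1,c)$ for all $c\in H$, and $(1,e_\mu)$ for all $\mu<\zeta$ with $\mu$ equal to $1$ or infinite.
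\end{lemma}

\begin{proof}
Let $\tau$ be local, and let $(x,y)\in\tau$.

\step1 We have $\delta(x,cy)<\kappa$ for a unique $c\in Z$. Otherwise, Lemma \ref{lem:free} with $\mu=\kappa$ provides $a,b$ such that $axb$ is the identity of $F_\kappa$ and $ayb$ is constant, contradicting locality. Uniqueness holds because $y$ has rank $\kappa$.

\step2 Put $\mu=\delta(x,cy)$ if this is zero or infinite, and $\mu=1$ otherwise. Take $X$ as in Lemma \ref{lem:free}, or trivial if $\mu=0$. (Interchanging $x$ and $y$ only inverts $c$.) The maps $x$ and $cy$ agree on a subobject whose image has dimension $\kappa$. This contains a subobject $Y$ of dimension $\kappa$ such that $x$ is injective on $Y$, and $Yx$ meets $Xx\oplus Xy$ trivially.

Let $a$ map $F'\oplus F''$ isomorphically onto $X\oplus Y$, summand by summand. Choose $b$ such that $axb=1$ and $b$ sends $Xy$ to $z$. Then $ayb=c^{-1}e_\mu$, so $(1,c^{-1}e_\mu)\in\tau$. Multiplying by $e_\mu$ and by $c^{-1}$ shows in turn that $(1,e_\mu)$ and $(1,c^{-1})$ lie in $\tau$.

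\step3 Let $\mu$ be $1$ or infinite. We show that any congruence containing $(1,e_\mu)$ contains every pair $x'\sim y'$ in $D_\kappa$ whose difference rank is finite or at most $\mu$.

In the linear case, suppose $\rank(y'-x')\leq\mu$. Factor $y'-x'$ through $F'$ and $x'$ through $F''$. This gives $a,b$ with $ab=y'$ and $ae_\mu b=x'$. A finite difference is a sum of differences of rank $1$.

For sets, suppose $|Wx'|\leq\mu$ for some subset $W$ of the domain, and fix a point $v$ of the codomain. Factor $x'=ab$ so that $a$ sends $W$ into $F'$ and its complement into $F''\setminus\{z\}$, with $zb=v$. Then $ae_\mu b$ is $x'$ redefined to take the value $v$ on $W$. Apply this to both $x'$ and $y'$ on the set where they disagree, one fibre at a time if their difference rank is finite.

\medskip
Finally, let $H=\{c\in Z:(1,c)\in\tau\}$. Let $\zeta$ be the least cardinal, equal to $1$ or infinite, that exceeds all the values $\delta(x,cy)$ arising in Step 1. Then $\tau\sub\tau_\kappa(H,\zeta)$ by Step 2. Steps 2 and 3, applied to the congruence $\tau^*$, give the reverse inclusion. Step 3 also proves the last assertion of the lemma.
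\end{proof}

\subsection{Congruences on ideals of $\Q$}

The ideal $D_m$ itself has one class, and is covered by Remark \ref{rem:top}. Here are the larger ideals.

\begin{thm}\label{thm:Q}
Let $S$ be an ideal of $\Q$ containing $D_{m+1}$. The congruences on $S$ are precisely $\Delta_S$, $\nab_S$ and the relations
\[
\nab_{I_{<q}}\cup\tau_q\cup\bigcup_{\kappa>q,\ D_\kappa\sub S}\tau_\kappa(H_\kappa,\zeta_\kappa),
\]
where $q>m$ is a cardinal with $D_q\sub S$, the $H_\kappa$ and $\zeta_\kappa$ are non-increasing in $\kappa$, and one of the following holds:
\begin{enumerate}
\item $q$ is finite, $\tau_q=\nu_N$ for some $N\unlhd G_q$, every $\zeta_\kappa=1$, and $N$ contains the scalars from every $H_\kappa$;
\item $q$ is infinite, $\tau_q=\tau_q(H,\zeta)$, and $H_\kappa\leq H$ and $\zeta_\kappa\leq\zeta$ for all $\kappa>q$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma\neq\Delta_S$ be a congruence. Then $\sigma\restr_{D_m}$ is universal. This is automatic for vector spaces. For sets, a non-trivial pair in $\sigma$ yields a pair of distinct constant maps, and multiplication by maps of rank at most $2$ then yields all such pairs.

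Suppose $D_\kappa$ is inessential, so that the identity of $F_\kappa$ is related to some $f\in\End(F_\kappa)$ of smaller rank. For $m<\lambda<\kappa$, there is a subobject of dimension $\lambda$ on which $f$ has rank less than $\lambda$. For finite $\lambda$ this is because $f$ is not injective. For infinite $\lambda$, the kernel or some fibre of $f$ has dimension at least $\lambda$. Hence $D_\lambda$ is inessential too.

So, unless $\sigma$ is universal, its essential classes are $D_m$ and the $D_\kappa$ with $\kappa\geq q$, for some $q>m$. Rule (St2) is automatic for such families. By Theorem \ref{thm:main}, it remains to decide when $\tau_\kappa\sub\tau_\lambda^*$, for local congruences at levels $q\leq\lambda<\kappa$.

If $\kappa$ is finite and $g\in G_\kappa$, then $(1,g)\in\tau_\lambda^*$ forces $g$ to preserve every subobject of dimension $\lambda$. So $g$ is a scalar from $Z$, and $\tau_\kappa$ has the form $\tau_\kappa(H_\kappa,1)$. For any $\kappa$ and any $c\in Z$, the pair $(1,c)$ lies in $\tau_\lambda^*$ if and only if the same pair on $F_\lambda$ lies in $\tau_\lambda$. This gives the conditions on the groups.

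By Lemma \ref{lem:inf}, only the pairs $(1,e_\mu)$ remain, where $\mu$ is $1$ or infinite. If $\lambda$ is finite, such a pair is not in $\tau_\lambda^*$, since $e_\mu$ is not injective. Thus every $\zeta_\kappa=1$ when $q$ is finite.

Now let $\lambda$ be infinite, with $\tau_\lambda=\tau_\lambda(H_\lambda,\zeta_\lambda)$. If $\mu<\zeta_\lambda$, the pair lies in $\tau_\lambda^*$, because multiplication does not increase $\delta$. If $\mu\geq\zeta_\lambda$, choose an injection $i:F_\lambda\to F_\kappa$ whose image is the sum of subobjects of $F'$ and $F''$ of dimensions $\zeta_\lambda$ and $\lambda$. Then $\delta(i,c\,ie_\mu)\geq\zeta_\lambda$ for all $c\in Z$, so the pair is not in $\tau_\lambda^*$. The remaining condition is therefore $\zeta_\kappa\leq\zeta_\lambda$.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{ABG} J.~Ara\'ujo, W.~Bentz and G.~M.~S. Gomes. Congruences on direct products of transformation and matrix monoids. \emph{Semigroup Forum}, 97:384--416, 2018. arXiv:1602.06339.

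\bibitem{Au} K.~Auinger. The congruence lattice of a strict regular semigroup. \emph{J. Pure Appl. Algebra}, 81:219--245, 1992.

\bibitem{Br} M.~D.~G.~K. Brookes. Congruences on the partial automorphism monoid of a free group action. arXiv:2002.00891.

\bibitem{BEMMR} M.~Brookes, J.~East, C.~Miller, J.~D. Mitchell and N.~Ru\v{s}kuc. Heights of one- and two-sided congruence lattices of semigroups. arXiv:2310.08229.

\bibitem{DER} I.~Dolinka, J.~East and N.~Ru\v{s}kuc. Congruences of maximum regular subsemigroups of variants of finite full transformation semigroups. arXiv:2403.05191.

\bibitem{EMRT} J.~East, J.~D. Mitchell, N.~Ru\v{s}kuc and M.~Torpey. Congruence lattices of finite diagram monoids. \emph{Adv. Math.}, 333:931--1003, 2018.

\bibitem{ER} J.~East and N.~Ru\v{s}kuc. Congruence lattices of ideals in categories and (partial) semigroups. \emph{Mem. Amer. Math. Soc.}, 284, 2023. arXiv:2001.01909.

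\bibitem{ERinf} J.~East and N.~Ru\v{s}kuc. Congruences on infinite partition and partial Brauer monoids. arXiv:1809.07427.

\bibitem{Go} V.~Gould. Independence algebras. \emph{Algebra Universalis}, 33:294--318, 1995.

\bibitem{Ho} J.~M. Howie. \emph{Fundamentals of semigroup theory}. Oxford University Press, 1995.

\bibitem{Kl} V.~N. Klimov. Congruences of globally idempotent semigroups. \emph{Ural. Gos. Univ. Mat. Zap.}, 10(3):73--105, 1977.

\bibitem{Ma52} A.~I. Mal'cev. Symmetric groupoids. \emph{Mat. Sbornik N.S.}, 31(73):136--151, 1952.

\bibitem{Ma53} A.~I. Mal'cev. Multiplicative congruences of matrices. \emph{Doklady Akad. Nauk SSSR (N.S.)}, 90:333--335, 1953.

\bibitem{PP} F.~Pastijn and M.~Petrich. Congruences on regular semigroups. \emph{Trans. Amer. Math. Soc.}, 295:607--633, 1986.

\bibitem{Pe} M.~Petrich. Congruences on extensions of semigroups. \emph{Duke Math. J.}, 34:215--224, 1967.

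\bibitem{RS} J.~Rhodes and B.~Steinberg. \emph{The $\mathfrak q$-theory of finite semigroups}. Springer, 2009.

\end{thebibliography}

\end{document}
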